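\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}\newcommand{\bH}{\mathbf H}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}\newcommand{\tl}{\widetilde}\newcommand{\Xb}{\overline X}
\newcommand{\BM}{H^{\mathrm{BM}}}\newcommand{\NQ}{\mathit{NQ}}\newcommand{\NP}{\mathit{NP}}
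\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Homology of punctual Quot schemes of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a torsion-free module of rank $d$ over a reduced complex curve singularity. The punctual Quot scheme $\mathrm{Quot}_n(E)$ parametrizes its submodules of codimension $n$. The generating series of the motives of these schemes is known to be rational, and for free modules over Gorenstein singularities their point counts satisfy a functional equation. We lift both statements to integral homology, in every rank and without assuming planarity or purity.

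The total homology of the Quot schemes is finitely generated over a polynomial ring, so the generating series of their Betti numbers and of their mixed Hodge numbers are rational. The coefficients of the numerator of the motivic series are realized by graded abelian groups. These vanish for $n>2\delta d$, and in the Gorenstein case the functional equation becomes an isomorphism between them. For the cusps $y^2=x^{2m+1}$ the total homology is a free module, and we give a basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Behind a rational generating series one hopes to find a finitely generated module, and behind a functional equation, a duality. This paper provides both for Quot schemes of points on singular curves.

Let $R$ be the completed local ring of a reduced complex curve at a point, $\tl R$ its normalization, $b$ its number of branches, and $\delta=\dim_\C \tl R/R$. Let $E$ be a finitely generated torsion-free $R$-module of rank $d\geq1$ on every branch; the main example is $E=R^d$. The \textbf{punctual Quot scheme} $\Quot_n(E)$ is the projective variety of submodules of codimension $n$ in $E$. Write $(t;q)_d=(1-t)(1-qt)\cdots(1-q^{d-1}t)$. We compare two generating series.
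\begin{enumerate}
\item The \textbf{motivic series} and its normalization, where $\LL=[\mathbb A^1]$:
\[
Q_E(t):=\sum_{n\geq0}[\Quot_n(E)]\,t^n\in K_0(\mathrm{Var}_\C)[[t]],\qquad \NQ_E(t):=(t;\LL)_d^b\,Q_E(t).
\]
\item The \textbf{Poincar\'e series} and its normalization:
\[
P_E(t,z):=\sum_{n,i\geq0}\dim H_i(\Quot_n(E),\Q)\,z^it^n,\qquad \NP_E(t,z):=(t;z^2)_d^b\,P_E(t,z).
\]
\end{enumerate}

Much is known about the first series.
\begin{enumerate}
\item (Rationality) Bejleri, Ranganathan and Vakil \cite{BRV} proved that $\NQ_R(t)$ is a polynomial. The main theorem of Huang and Jiang \cite{HJ1} proves this for $\NQ_{R^d}(t)$ when $R$ is the cusp, and computes the polynomial for $d\leq3$. The same authors later proved polynomiality for all $R$ and $E$ \cite{HJ2}.
\item (Functional equation) For Gorenstein $R$, it is conjectured in \cite{HJ1} that
\begin{equation}\label{eq:fe}
\NQ_{R^d}(t)=(\LL^{d^2}t^{2d})^\delta\,\NQ_{R^d}(\LL^{-d}t^{-1}),
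\end{equation}
and this is verified there for the cusp with $d\leq 3$. The case $d=1$ is classical; see \cite{PT}. In \cite{HJ2}, harmonic analysis gives \eqref{eq:fe} for point counts over finite fields, in all ranks.
\item (Exact formulas) The series $\NQ_{R^d}(t)$ is computed for $y^2=x^n$ in \cite{HJ2}, and its flag version for the cusp in \cite{HJ3}. For $E=\tl R^d$, there are cell decompositions for torus knot singularities \cite{HJO} and a motivic formula for all plane branches \cite{Ob}.
\end{enumerate}

The motive of a singular variety does not determine its Betti numbers, since classes of the same weight in different degrees can cancel. So the general results above say nothing about the rationality of $P_E$. Structure theorems for homology exist for smooth curves in any rank \cite{MN}, and for Hilbert schemes of curves with planar singularities \cite{MY,MS,Re,Ki}. The latter rest on the smoothness of relative Hilbert schemes, which is unavailable for general $R$ and $d$.

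\subsection{Main results}
Consider the bigraded group and the bigraded ring
\[
\bH(E):=\bigoplus_{n,i}H_i(\Quot_n(E),\Z),\qquad A:=\Z[u_{j,r}:1\leq j\leq b,\ 0\leq r<d],
\]
where $u_{j,r}$ has bidegree $(n,i)=(1,2r)$. The Hilbert series of $A$ is $1/(t;z^2)_d^b$. Let $A_+$ be the ideal generated by the variables. When $b=1$, we write $u_r=u_{1,r}$.

\begin{theorem}\label{thm:rat}
For every $R$ and $E$, the group $\bH(E)$ is a finitely generated bigraded $A$-module. In particular:
\begin{enumerate}
\item $\NP_E(t,z)$ is a polynomial. The same holds for Betti numbers over any field.
\item A single positive integer annihilates the torsion of $H_*(\Quot_n(E),\Z)$ for all $n$.
\item The series $\sum h^{r,s}\big(H^i(\Quot_n(E))\big)\,\mathsf x^r\mathsf y^sz^it^n$ of mixed Hodge numbers becomes a polynomial after multiplication by $(t;\mathsf{xy}z^2)_d^b$.
\end{enumerate}
\end{theorem}

The proof goes through the \textbf{numerator groups} $\cN_n(E)=\bigoplus_i\cN_{n,i}(E)$. They are the Borel--Moore homology groups of the space of length $n$ quotients supported on a union of rays, one leaving the singular point along each branch (Definition \ref{def:N}). Let $\omega_R$ be the dualizing module, so that $\omega_R\cong R$ when $R$ is Gorenstein.

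\begin{theorem}\label{thm:fe}
For every $R$ and $E$, the following hold.
\begin{enumerate}
\item \textup{(Vanishing)} $\cN_n(E)=0$ for $n>2\delta d$.
\item \textup{(Functional equation)} If $E=\omega_R^d$, there are isomorphisms of abelian groups
\[
\cN_{n,i}(E)\cong\cN_{2\delta d-n,\;i+2d(\delta d-n)}(E).
\]
\item \textup{(Numerator)} There is a series $C(t,z)$ with nonnegative coefficients such that
\[
\frac{\sum_{n,i}\rk\cN_{n,i}(E)\,z^it^n}{(t;z^2)_d^b}=P_E(t,z)+(1+z)\,C(t,z).
\]
If $\bH(E)$ is free over $A$, then $\bigoplus_n\cN_n(E)\cong\bH(E)/A_+\bH(E)$ and $C=0$.
\end{enumerate}
\end{theorem}

Since $\cN_0=\Z$, part (b) shows that the bound in (a) is attained for every $R$. The numerator groups carry mixed Hodge structures, and their alternating sum gives back the Hodge--Deligne specialization of $\NQ_E(t)$ (Proposition \ref{prop:hodge}). Thus (b) refines that specialization of \eqref{eq:fe} to each homological degree. The two theorems combine to give an explicit stable range.

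\begin{corollary}\label{cor:stable}
If $R$ is unibranch and Gorenstein, then $u_0:H_i(\Quot_{n-1}(R^d),\Z)\to H_i(\Quot_n(R^d),\Z)$ is an isomorphism for $i\leq2(n-\delta d)-2$.
\end{corollary}

For cusps we determine everything. Let $G_j$ be the variety of $\C[[x]]$-submodules of codimension $j$ in $(\C[[x]]/x^m)^d$.

\begin{theorem}\label{thm:cusp}
Let $R=\C[[T^2,T^{2m+1}]]$ with $m\geq1$. Every $\Quot_n(R^d)$ has an affine paving, and $\bH(R^d)$ is a free module over $\Z[u_0,\dots,u_{d-1}]$. Moreover,
\[
\cN_{2j,i}(R^d)\cong H_{i-2dj}(G_j,\Z),\qquad \cN_{2j+1}(R^d)=0.
\]
\end{theorem}

For the ordinary cusp, $G_j$ is the Grassmannian $\Gr(j,d)$. So the polynomial $\sum_j\genfrac{[}{]}{0pt}{}{d}{j}_\LL(\LL^dt^2)^j$ of \cite{HJ1,HJ2} counts a basis of $\bH(R^d)$.

\subsection{Further questions}
Theorem \ref{thm:rat} is the exact analogue for Betti numbers of the rationality conjecture in \cite{HJ1}. Our functional equation, however, concerns the groups $\cN_n$. We have not been able to decide the following.

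\begin{question}
If $R$ is Gorenstein, does $\NP_{R^d}(t,z)$ itself satisfy \eqref{eq:fe} with $\LL=z^2$?
\end{question}

The answer is yes if $\bH(R^d)$ is free, by Theorem \ref{thm:fe}. It is also yes if all the Quot schemes have pure cohomology, by Proposition \ref{prop:hodge}. Freeness does not hold in general: if $b\geq2$, then $u_{1,0}-u_{2,0}$ kills $H_0(\Quot_0(E))$, because $\Quot_1(E)$ is connected. All our results are over $\C$.

\subsection{Methods and strategies}
We place the singularity on a curve $X$ whose branches are affine lines, and study the function $W$ that adds up the coordinates of the support of a quotient. The group $\cN_n$ has two descriptions.

First, it is the Borel--Moore homology of $\{\Ima W\geq0\}$, a model for the vanishing cycles of $W$. Similar comparisons on symmetric products of $\C$ appear in \cite{KaS}. In this form it can be computed by dimensional reduction, a technique from Donaldson--Thomas theory \cite{KoS,Da}. We reduce one space in two ways to obtain Theorem \ref{thm:fe}(b). This is a geometric form of the Fourier analysis in \cite{HJ2}, and of the comparison of $H^0$ with $H^1$ in \cite{PT}. As noted in \cite{HJ1}, the obstacle to that comparison in higher rank is that injective maps of sheaves form only an open part of a linear space. We avoid it by prescribing the value of the map at infinity, which is an affine condition and forces injectivity. The function $W$ makes this condition self-dual.

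Second, $\cN_n\otimes A$ is the homology of a stratum in a space that has the homology of the punctual Quot schemes. The ring $A$ acts by adding a point at infinity. Operators of this kind are used in \cite{Re,Ki,MN}. As we only add smooth points, no condition on $R$ is needed to define them.

\subsection{Organization and structure of proof}
In \S\ref{sec:moduli} we define $\cN_n$ and express it through $W$. Parts (a) and (b) of Theorem \ref{thm:fe} are proved in \S\ref{sec:fe}. In \S\ref{sec:rat} we construct the action of $A$ and deduce Theorem \ref{thm:rat}, Theorem \ref{thm:fe}(c) and Corollary \ref{cor:stable}. Theorem \ref{thm:cusp} is proved in \S\ref{sec:cusp}. All statements about Hodge structures are left to Appendix \ref{app}.

\section{Some moduli spaces}\label{sec:moduli}
\subsection{Notation setup}
Varieties carry their reduced structure and classical topology, and all other spaces are locally compact and semialgebraic. We write $\BM_*$ for Borel--Moore homology. Coefficients are in $\Z$, but \S\S\ref{sec:moduli}--\ref{sec:rat} apply without change to coefficients in a field. We use two standard facts.
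\begin{itemize}
\item A closed subset and its complement give a long exact sequence in $\BM_*$.
\item (\textbf{Half-space criterion}) If every nonempty fiber of a continuous map $Y\to Z$ is homeomorphic to some $[0,\infty)\times\mathbb R^k$, then $\BM_*(Y)=0$. Indeed, the fibers have no compactly supported cohomology, so neither has $Y$, by the Leray spectral sequence.
\end{itemize}

Write $\tl R=\prod_{j=1}^b\C[[T_j]]$ and $T=(T_1,\dots,T_b)$. Put
\[
\tl S=\prod_j\C[T_j],\qquad S=R\cap\tl S,\qquad \cK=\prod_j\C(T_j),\qquad X=\operatorname{Spec}S.
\]
Since $R\supseteq T^c\tl R$ for some $c$, the curve $X$ is smooth away from one point $p$, where its completed local ring is $R$. Topologically, $X$ consists of $b$ copies of $\C$ glued at their origins, and $T:X\to\C$ is a continuous function. Let $\Xb$ be obtained by adding the smooth points $\infty_1,\dots,\infty_b$, and let $\infty$ denote their sum.

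Fix an embedding of $E$ in $\tl R[T^{-1}]^d$. For $E=\omega_R^d$ we use the one given by the differential $dT$. The $S$-module $\cE=E\cap\tl S[T^{-1}]^d$ has completion $E$ at $p$. We extend it to a sheaf on $\Xb$ equal to $\cO^d$ away from $p$.

Let $Q_n$ be the Quot scheme of subsheaves $L\subseteq\cE$ of colength $n$ on $\Xb$. For a locally closed semialgebraic set $B\subseteq\Xb$, let $Q_n(B)$ be the locus where $\cE/L$ is supported in $B$. Thus $Q_n(p)=\Quot_n(E)$.

Suppose $B$ is closed in $B'$. The locus in $Q_n(B')$ where the length on $B'\setminus B$ is at most $a$ is closed. The Quot scheme is locally a product along disjoint supports, so the locus where this length equals $a$ is
\begin{equation}\label{eq:factor}
Q_a(B'\setminus B)\times Q_{n-a}(B).
\end{equation}

\subsection{Sliding the support}
\begin{lemma}\label{lem:slide}
Let $B$ be closed in $B'$. Suppose there are a one-parameter group $\varphi_s$ of automorphisms of $\Xb\setminus p$, a set $C\subseteq\Xb\setminus p$ and $s_0\in(0,\infty]$ such that $(c,s)\mapsto\varphi_s(c)$ is a homeomorphism $C\times[0,s_0)\to B'\setminus B$. Then the inclusion induces $\BM_*(Q_n(B))\cong\BM_*(Q_n(B'))$.
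\end{lemma}
\begin{proof}
By \eqref{eq:factor}, it suffices to show that $\BM_*(Q_a(B'\setminus B))=0$ for $a>0$. The flow acts on $Q_a(\Xb\setminus p)$ because $\cE$ is trivial away from $p$. Map $Q_a(B'\setminus B)$ to itself by flowing a quotient backwards until the smallest $s$-coordinate on its support is $0$. If the largest coordinate is then $s_1$, the fiber is the interval $[0,s_0-s_1)$. The half-space criterion applies.
\end{proof}

Consider the compact star and its open part
\[
\Theta=\{T\in[0,\infty]\}\subseteq\Xb,\qquad\Theta^\circ=\{T\in[0,\infty)\}\subseteq X.
\]
Lemma \ref{lem:slide} for the flow $T^{-1}\mapsto T^{-1}+s$ gives
\begin{equation}\label{eq:star}
H_*(\Quot_n(E))\cong H_*(Q_n(\Theta)).
\end{equation}

\begin{definition}\label{def:N}
The \textbf{numerator groups} are $\cN_{n,i}(E):=\BM_i(Q_n(\Theta^\circ))$.
\end{definition}

Each $\cN_n=\cN_n(E)$ is finitely generated, since $Q_n(\Theta^\circ)$ is semialgebraic.

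\subsection{The potential}
For a continuous function $\Phi:Y\to\C$, put
\[
H_i(Y,\Phi):=\BM_i(\{y\in Y:\Ima\Phi(y)\geq0\}).
\]
Define the continuous function $W:Q_n(X)\to\C$ by $W(L)=\sum_x\operatorname{length}_x(\cE/L)\,T(x)$.

\begin{lemma}\label{lem:W}
We have $H_*(Q_n(X),W)\cong\cN_n\cong H_*(Q_n(X),-W)$.
\end{lemma}
\begin{proof}
Let $B=\{\Ima T\geq0\}\subseteq X$. Apply Lemma \ref{lem:slide} to $\Theta^\circ\subseteq B$ with the rotation $T\mapsto e^{-\sqrt{-1}s}T$, taking for $C$ the negative real axes and $s_0=\pi$. This gives $\cN_n\cong\BM_*(Q_n(B))$.

The set $Q_n(B)$ is closed in $\{\Ima W\geq0\}$. By \eqref{eq:factor}, its complement is stratified by the sets
\[
\{(L',L'')\in Q_a(X\setminus B)\times Q_{n-a}(B):\Ima W(L')+\Ima W(L'')\geq0\},\qquad a>0.
\]
Keep $L''$ fixed, and translate $L'$ vertically until the maximum of $\Ima T$ on its support is $-1$. The fiber of this map over $(L',L'')$ is
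\[
\{s<1:\ as+\Ima W(L')+\Ima W(L'')\geq0\},
\]
which is empty or a half-open interval. So these strata have no Borel--Moore homology. For $-W$, exchange the upper and lower half-planes.
\end{proof}

The next lemma is the form of dimensional reduction that we need.

\begin{lemma}\label{lem:red}
Let $Y\to Z$ be a morphism whose nonempty fibers are affine spaces, and let $\Phi:Y\to\C$ be continuous and affine-linear on each fiber.
\begin{enumerate}
\item If $\Phi$ is nonconstant on every nonempty fiber, then $H_*(Y,\Phi)=0$.
\item Suppose $Y\to Z$ is an affine bundle of rank $a$. Let $Z_0\subseteq Z$ be the closed set over which $\Phi$ is constant on fibers, and $\Phi_0$ the induced function on $Z_0$. Then $H_{i+2a}(Y,\Phi)\cong H_i(Z_0,\Phi_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the half-space criterion. In (b), the part over $Z\setminus Z_0$ contributes nothing by (a), and over $Z_0$ we apply the Thom isomorphism.
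\end{proof}

\section{Vanishing and the functional equation}\label{sec:fe}
\subsection{Lattices and residues}
A \textbf{lattice} is a finitely generated $S$-submodule $L\subseteq\cK^d$ that spans $\cK^d$. It agrees with $S^d$ outside a finite subset of $X$. We extend it to $\Xb$ by $\cO^d$ at infinity, and let $\chi(L)$ be the Euler characteristic of this sheaf. For $x\neq p$, let $\ell_x(L)$ be the order at $x$ of the determinant of a basis of $L_x$, and put
\[
w(L)=\sum_{x\in X\setminus p}\ell_x(L)\,T(x).
\]
Then $w=W$ on $Q_n(X)$.

Expand $f\in\cK$ at infinity as $\sum_kf_kT^k$ with $f_k\in\C^b$. We say $\deg f\leq D$ if $f_k=0$ for $k>D$, and use the same language for vectors and matrices. Let $\res f$ be the sum of the $b$ components of $f_{-1}$. Put
\[
L_{\leq D}=\{v\in L:\deg v\leq D\},\qquad L^\vee=\{v\in\cK^d:\res(v\cdot L)=0\},\qquad\Omega=(S^d)^\vee.
\]
By Rosenlicht's description of the dualizing sheaf, $L^\vee$ is the sheaf $\mathcal Hom(L,\omega_{\Xb}(2\infty))$, and $\Omega$ is the sheaf $\cE$ attached to $E=\omega_R^d$. If $L$ is a module over $\tl S$, then $L^\vee$ is its ordinary $\tl S$-dual. Duality gives
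\[
L^{\vee\vee}=L,\qquad\chi(L)+\chi(L^\vee)=2bd,\qquad w(L^\vee)=-w(L),\qquad\chi(\Omega)=bd+\delta d.
\]
Serre duality identifies the dual of $L_{\leq D}=H^0(L(D\infty))$ with $H^1(L^\vee(-(D+2)\infty))$. Explicitly, for $v\in\cK^d$,
\begin{equation}\label{eq:serre}
\res(v\cdot L_{\leq D})=0\iff v\in L^\vee+\{\deg\leq-D-2\}.
\end{equation}
Since $\mathcal Ext^1(L,\omega_{\Xb})=0$ for torsion-free $L$, dualizing preserves flat families and commutes with base change \cite[\S1]{AK}.

Call $g\in\Mat_d(\cK)$ \textbf{monic of degree $M$} if $\deg g\leq M$ and $g_M=I$. Monic matrices form a group. Put $\tau(g)=\Tr g_{M-1}$, where $\Tr$ is the trace summed over the branches; then $\tau$ is a homomorphism. The zeros of $\det g$ minus its poles add up to $-\tau(g)$. Hence
\begin{equation}\label{eq:monic}
\chi(gL)=\chi(L)-Mbd,\qquad w(gL)=w(L)-\tau(g),\qquad(gL)^\vee=(g^{\mathsf t})^{-1}L^\vee.
\end{equation}
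Let $\Mon_M(L)$ be the set of monic matrices of degree $M$ with columns in $L$.

\begin{lemma}\label{lem:bundles}
Let $L$ vary in a flat family of lattices over a variety. For $M\gg0$, the spaces $L_{\leq M}$ form a vector bundle of rank $\chi(L)+Mbd$, and the sets $\Mon_M(L)$ form an affine bundle of rank $d(\chi(L)+(M-1)bd)$.
\end{lemma}
\begin{proof}
The divisor $\infty$ is ample. So for $M\gg0$, the groups $H^1(L((M-1)\infty))$ and $H^1(L(M\infty))$ vanish throughout the family. By cohomology and base change, $v\mapsto v_M$ is then a surjection from the vector bundle $L_{\leq M}$ onto the trivial bundle $(\C^b)^d$. We prescribe its value on each of the $d$ columns.
\end{proof}

\subsection{Vanishing}
Fix $n$ and take $M\gg0$. Define
\[
V_0=\{(L_0,\gamma):L_0\in Q_n(X),\ \gamma\text{ monic of degree }M,\ \gamma L_0\subseteq\Omega\}.
\]
The conditions on $\gamma$ say that $\gamma^{\mathsf t}\in\Mon_M(L_0^\vee)$. So $V_0\to Q_n(X)$ is an affine bundle, say of rank $\rho$, and
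\begin{equation}\label{eq:V0}
\cN_{n,i}\cong H_{i+2\rho}(V_0,W).
\end{equation}

Let $U$ be the Quot scheme of lattices $L\subseteq\Omega$ with $\chi(L)=\chi(\cE)-n-Mbd$. Setting $L=\gamma L_0$ and $h=\gamma^{-1}$, we obtain a second description:
\begin{equation}\label{eq:V0b}
V_0=\{(L,h):L\in U,\ h\text{ monic of degree }-M,\ hL\subseteq\cE\},\qquad W=w(L)-\tau(h).
\end{equation}
The two descriptions agree as varieties. Indeed, both parametrize a torsion-free sheaf on $\Xb$ with maps to $\cE$ and to $\Omega(M\infty)$ whose restrictions to $\infty$ are the same isomorphism, where $\cO(M\infty)|_\infty$ is trivialized by $T^M$. Either map can serve as the embedding. This remains true in flat families, because a fiberwise injective map has flat cokernel.

\begin{proof}[Proof of Theorem \ref{thm:fe}\textup{(a)}]
By \eqref{eq:V0b}, the nonempty fibers of $V_0\to U$ are affine spaces on which $W$ is affine-linear. Suppose $W$ is constant on the fiber through $(L,h)$, and let $L_0=hL$. We show that $n\leq2\delta d$. The theorem then follows from Lemma \ref{lem:red}(a) and \eqref{eq:V0}.

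For any lattice $F$ we have $\dim\tl SF/F\leq\delta d$. Indeed, the quotient is supported at $p$, and $d$ general elements of $F$ form a basis of $\tl SF$ near $p$. Therefore the $\tl S$-lattices $L^\sharp=\tl SL_0\supseteq L_0$ and $\cE^\flat=(\tl S\cE^\vee)^\vee\subseteq\cE$ satisfy
\begin{equation}\label{eq:chi}
\chi(L^\sharp)\leq\chi(\cE)-n+\delta d,\qquad\chi(\cE^\flat)\geq\chi(\cE)-\delta d.
\end{equation}

Let $\eta\in\Hom(L^\sharp,\cE^\flat)$ have degree at most $-1$. Then $(L,(I+\eta)h)$ lies in the same fiber, so $\res\tr\eta=\tau(I+\eta)=0$. Now apply \eqref{eq:serre} in rank $d^2$, with $D=-1$, to the lattice $\Hom(L^\sharp,\cE^\flat)$. Its dual under the trace pairing is $\Hom(\cE^\flat,L^\sharp)$, so
\[
I\in\Hom(\cE^\flat,L^\sharp)+\{\deg\leq-1\}.
\]
Thus a monic matrix of degree $0$ maps $\cE^\flat$ into $L^\sharp$, and $\chi(\cE^\flat)\leq\chi(L^\sharp)$. By \eqref{eq:chi}, $n\leq2\delta d$.
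\end{proof}

\subsection{Duality}
\begin{proof}[Proof of Theorem \ref{thm:fe}\textup{(b)}]
Now $\cE=\Omega$. By part (a) we may assume $0\leq n\leq2\delta d$. Put $n'=2\delta d-n$.

\emph{Step 1: a space over $U$ that computes $\cN_{n'}$.} Define
\[
V_1=\{(L,g):L\in U,\ g\in\Mon_M(L)\},\qquad L_1=g^{\mathsf t}L^\vee.
\]
Dualizing the inclusions $gS^d\subseteq L\subseteq\Omega$ gives $g^{\mathsf t}S^d\subseteq L_1\subseteq\Omega$. By \eqref{eq:monic},
\[
\chi(L_1)=bd-\delta d+n,\qquad W(L_1)=-w(L)-\tau(g).
\]
In particular $L_1\in Q_{n'}(X)$. The same operation recovers $L=gL_1^\vee$, and it respects flat families. Hence $(L,g)\mapsto(L_1,g^{\mathsf t})$ identifies $V_1$ with the family $\Mon_M(L_1)$ over $Q_{n'}(X)$. For $M\gg0$ this is an affine bundle. Its rank is again $\rho$, because $\chi(L_1)=\chi(L_0^\vee)$ for $L_0\in Q_n(X)$. By Lemma \ref{lem:W},
\begin{equation}\label{eq:V1}
\cN_{n',i}\cong H_{i+2\rho}\big(V_1,\,w(L)+\tau(g)\big).
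\end{equation}

\emph{Step 2: a space that contains both problems.} Choose $D\geq M$ so large that the $L_{\leq D}$ form a vector bundle over $U$ and $(L^\vee)_{\leq-D-2}=0$ for all $L\in U$. Let $Y$ be the variety of triples $(L,g,h)$, where $L\in U$, $g$ is any $d\times d$ matrix with columns in $L_{\leq D}$, and
\[
h=T^{-M}I+\sum_{k=M}^Dh_{-k-1}T^{-k-1},\qquad h_{-k-1}\in\Mat_d(\C^b).
\]
For fixed $L$, the matrices $h$ and $g$ range over affine spaces of dimensions
\[
a_h=bd^2(D+1-M),\qquad a_g=d(\chi(L)+Dbd)=a_h+d(\delta d-n).
\]
Define $\Phi:Y\to\C$ by
\begin{align}
\Phi&=w(L)-\tau(h)+\res\tr(hg)\label{eq:phi1}\\
&=w(L)+\Tr g_{M-1}+\Tr\big(h_{-M-1}(g_M-I)\big)+\sum_{k=M+1}^D\Tr(h_{-k-1}g_k).\label{eq:phi2}
\end{align}

\emph{Step 3: forgetting $h$.} By \eqref{eq:phi2}, $\Phi$ is affine-linear in $h$. It is independent of $h$ exactly when $g$ is monic of degree $M$, and then it equals $w(L)+\tau(g)$. Lemma \ref{lem:red}(b) and \eqref{eq:V1} give
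\[
H_{i+2\rho+2a_h}(Y,\Phi)\cong\cN_{n',i}.
\]

\emph{Step 4: forgetting $g$.} By \eqref{eq:phi1}, $\Phi$ is affine-linear in $g$. It is independent of $g$ exactly when every row of $h$ pairs to zero with $L_{\leq D}$. By \eqref{eq:serre}, this means that $h$ is the truncation of a matrix $\hat h$ with rows in $L^\vee$, that is, with $\hat hL\subseteq\Omega$. By the choice of $D$, truncation is a fiberwise injective linear map on the vector bundle $(L^\vee)_{\leq D'}$ for $D'\gg0$, hence a closed embedding. So the locus in question is $V_0$ in the form \eqref{eq:V0b}. On it, $\Phi=w(L)-\tau(\hat h)=W$. Lemma \ref{lem:red}(b) and \eqref{eq:V0} give
\[
H_{i+2\rho+2a_g}(Y,\Phi)\cong\cN_{n,i}.
\]
Since $a_g-a_h=d(\delta d-n)$, Steps 3 and 4 prove the theorem.
\end{proof}

\section{Rationality in the $t$ variable}\label{sec:rat}
\subsection{Adding a point at infinity}
Let $Q_n^{\leq a}\subseteq Q_n(\Theta)$ be the compact set where the length on $\Theta^\circ$ is at most $a$. By \eqref{eq:factor},
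\begin{equation}\label{eq:strata}
Q_n^{a}:=Q_n^{\leq a}\setminus Q_n^{\leq a-1}=Q_a(\Theta^\circ)\times Q_{n-a}(\infty).
\end{equation}

Fix a branch $j$. The fibers $L|_{\infty_j}$ form a vector bundle of rank $d$ on $Q_n$. So the pairs $L'\subseteq L$ for which $L/L'$ has length one and is supported at $\infty_j$ form a $\PP^{d-1}$-bundle $\pi:P\to Q_n$. Let $\pi':P\to Q_{n+1}$ be the proper map that records $L'$, and let $\lambda=c_1(L/L')$. Define
\[
u_{j,r}(\alpha)=\pi'_*\big(\lambda^{d-1-r}\cap\pi^*\alpha\big),\qquad0\leq r<d.
\]
Passing from $L$ to $L'$ changes nothing on $X$, so $\pi^{-1}(Q_n^{\leq a})=\pi'^{-1}(Q_{n+1}^{\leq a})$. The formula therefore defines operators on the Borel--Moore homology of each of the families $Q_\bullet(\Theta)$, $Q_\bullet^{\leq a}$ and $Q_\bullet^a$, compatibly with the long exact sequences. Through \eqref{eq:star}, they act on $\bH(E)$. Over $Q_n(p)$ the bundle $P$ is trivial, so for $\alpha\in H_*(Q_n(p))$,
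\begin{equation}\label{eq:cross}
u_{j,r}(\alpha)=\text{the image of }\alpha\times[\PP^r]\text{ under }Q_n(p)\times Q_1(\infty_j)\to Q_{n+1}(\Theta).
\end{equation}

\begin{lemma}\label{lem:commute}
The operators $u_{j,r}$ commute.
\end{lemma}
\begin{proof}
This is clear for different branches and for $d=1$. Otherwise, consider the bundle $\varpi$ of chains $L''\subseteq L'\subseteq L$ with both steps at $\infty_j$. Put $\lambda_1=c_1(L/L')$ and $\lambda_2=c_1(L'/L'')$. A commutator applied to $\alpha$ is the pushforward to $Q_{n+2}$ of
\[
(\lambda_2-\lambda_1)\,\sigma(\lambda_1,\lambda_2)\cap\varpi^*\alpha
\]
for some symmetric polynomial $\sigma$ with integer coefficients.

Multiplication by $T_j^{-1}$ is a map $L/L'\to L'/L''$, hence a section of a line bundle of class $\lambda_2-\lambda_1$. For fixed $L'\subseteq L$, it cuts out a hyperplane in the projective space of choices of $L''$. So our class is the pushforward of the class $\sigma\cap(\varpi|_Z)^*\alpha$ on its zero locus $Z$. Now $Z$ is a $\PP^1$-bundle over the bundle $Z'$ of two-dimensional quotients of $L|_{\infty_j}$, and $Z\to Q_{n+2}$ factors through $Z'$. Since $\sigma$ is a polynomial in the Chern classes of $L/L''$, the class on $Z$ is pulled back from $Z'$. Its pushforward to $Z'$ is therefore zero.
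\end{proof}

The next lemma is a form of Bott's computation of the homology of the loop group of $U(d)$ \cite{Bo}.

\begin{lemma}\label{lem:bott}
The $A$-module $\bigoplus_nH_*(Q_n(\infty))$ is free on the generator of $H_0(Q_0)$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, we may assume $b=1$. Then $Q_n(\infty)$ is a Schubert variety in the affine Grassmannian. It is paved by Schubert cells, whose generating function is $1/(t;z^2)_d$; see \cite{Bi}. So the module is a free abelian group with the same Hilbert series as $A$, and it suffices to prove that it is cyclic.

Consider the tower of $\PP^{d-1}$-bundles parametrizing chains of $n$ steps at $\infty$. Every quotient has a composition series over its field of definition. Hence the closure of each cell of $Q_n(\infty)$ is the birational image of a subvariety of the tower, and the pushforward on homology is surjective. The homology of the tower is spanned by the classes $\lambda_1^{a_1}\cdots\lambda_n^{a_n}$ with all $a_k<d$. Their images are the monomials in the $u_r$ applied to the generator.
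\end{proof}

\subsection{Finite generation}
Put $\bH^{\leq a}=\bigoplus_nH_*(Q_n^{\leq a})$. On the product \eqref{eq:strata}, the operators act through the second factor. By Lemmas \ref{lem:commute} and \ref{lem:bott}, we obtain long exact sequences of $A$-modules
\begin{equation}\label{eq:les}
\cdots\to\bH^{\leq a-1}\to\bH^{\leq a}\to\cN_a\otimes A\xrightarrow{\ \partial\ }\bH^{\leq a-1}\to\cdots,
\end{equation}
in which $\partial$ lowers the homological degree by one. We have $\bH^{\leq-1}=0$. The map $\bH^{\leq a}\to\bH(E)$ is bijective in lengths $n\leq a$, since there $Q_n^{\leq a}=Q_n(\Theta)$. By Theorem \ref{thm:fe}(a), it follows that
\[
\bH^{\leq2\delta d}\cong\bH(E).
\]

\begin{proof}[Proof of Theorem \ref{thm:rat}, except \textup{(c)}]
The ring $A$ is Noetherian, and each $\cN_a\otimes A$ is finitely generated. By \eqref{eq:les} and induction, each $\bH^{\leq a}$ is finitely generated, and so is $\bH(E)$. The same holds with coefficients in a field, and the Hilbert--Serre theorem gives (a). The $\Z$-torsion of $\bH(E)$ is an $A$-submodule, hence finitely generated, which gives (b).
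\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}\textup{(c)}]
The identity follows from \eqref{eq:les}, with $C$ the sum of the Hilbert series of the images of the maps $\partial$.

Suppose $\bH=\bH(E)$ is free. We show by induction that $\bH^{\leq a}$ is free on generators of length at most $a$. Assume this for $a-1$. The map $\bH^{\leq a-1}\to\bH$ is bijective in lengths less than $a$. So it sends a homogeneous basis to a lift of a $\Z$-basis of $\bH/A_+\bH$ in those lengths, which is part of an $A$-basis of $\bH$. The map is therefore injective, and $\partial=0$ in \eqref{eq:les}. In length $a$, that sequence now identifies $\cN_a$ with the length $a$ part of $\bH/A_+\bH$. This is a free abelian group, so $\bH^{\leq a}$ is an extension of free modules, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Theorem \ref{thm:fe}(b), the group $\cN_a$ lives in degrees at least $\max\{0,2d(a-\delta d)\}$. On $\cN_a\otimes A$, multiplication by $u_0$ is injective, with cokernel $\cN_a\otimes\Z[u_1,\dots,u_{d-1}]$. In length $n$, this cokernel lives in degrees at least
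\[
\max\{0,2d(a-\delta d)\}+2(n-a)\geq2(n-\delta d).
\]
Apply the five lemma to \eqref{eq:les} and use induction on $a$.
\end{proof}

\section{Explicit computations for cusps}\label{sec:cusp}
Put $x=T^2$, $y=T^{2m+1}$, $O=\C[[x]]$ and $\fc=x^m\tl R$, so that $R=O\oplus Oy=O+\fc$. We regard $G_j$ as the variety of $O$-modules $x^mO^d\subseteq\Lambda\subseteq O^d$ of colength $j$. It is a union of Schubert cells. Our pavings are filtered: the cells can be ordered so that their initial unions are closed.

\subsection{An affine paving}
The following argument refines the stratification by $\tl RL$ used in \cite{HJ2}.

\begin{lemma}\label{lem:paving}
The variety $\Quot_n(R^d)$ has an affine paving.
\end{lemma}
\begin{proof}
For $L\subseteq R^d$, define $\Lambda\in\bigsqcup_jG_j$ by $L+\fc^d=\Lambda+\fc^d$, where $\fc^d=\fc^{\oplus d}$. The colength $j$ is semicontinuous. Where it is constant, $L\mapsto\Lambda$ is a $\GL_d(O)$-equivariant morphism. Each Schubert cell is swept out from one of its points by a morphism from the cell to $\GL_d(O)$, so its preimage is the product of the cell with a fiber. It thus suffices to pave the fiber over $\Lambda=\bigoplus_ix^{\mu_i}O$, where $0\leq\mu_i\leq m$.

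Let $N_0=\tl R\Lambda$, and let $N_1\subseteq\fc^d$ be the sum of its summands with $\mu_i=m$. For $L$ in the fiber, $N=\tl RL$ satisfies $N+\fc^d=N_0$. By Nakayama's lemma, this says that $N$ surjects onto $N_0/N_1$. The colength of $N$ is again semicontinuous, and we fix it. Such $N$ form a vector bundle over a Quot scheme of the free $\tl R$-module $N_1$, via $N\mapsto N\cap N_1$. They are paved by the preimages of Schubert cells. Each of these is swept out by a family of automorphisms of $N_0$ that induce the identity on $N_0/N_1$. Such automorphisms preserve $L+\fc^d$. As before, it suffices to pave the fiber over a single $N$.

Since $N+\fc^d$ determines $\Lambda$, this fiber consists of all $R$-submodules $L\subseteq N\cap R^d$ of the given colength with $\tl RL=N$. If it is nonempty, then $N\cap R^d$ contains an $\tl R$-basis of $N$. Let $F$ be the $O$-span of this basis. Then
\[
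N=F\oplus TF,\qquad N\cap R^d=F\oplus TF_1,\qquad x^mF\subseteq F_1\subseteq F.
\]
An $O$-submodule $L\subseteq N$ generates $N$ exactly when it projects onto $F$. In that case it is an $R$-module exactly when it contains $x^mN$. So $L$ is given by a submodule $x^mF\subseteq F_2\subseteq F_1$, defined by $TF_2=L\cap TF$, and an arbitrary element of $\Hom_O(F,F_1/F_2)$. The fiber is therefore a vector bundle over the variety of $x$-invariant subspaces of $F_1/x^mF$ of a given dimension. The invariant subspaces of a nilpotent operator are paved by affine spaces \cite{Sh}, which finishes the proof.
\end{proof}

With $q=\LL^{-1}$, the formula of \cite{HJ2} for this singularity reads
\[
\NQ_{R^d}(t)=\sum_{d\geq n_1\geq\dots\geq n_m\geq0}(\LL^dt^2)^{\sum n_i}\cdot\frac{\LL^{\sum n_i(d-n_i)}\,(q;q)_d}{(q;q)_{d-n_1}(q;q)_{n_1-n_2}\cdots(q;q)_{n_m}}.
\]
The fraction is the class of the $\GL_d(O)$-orbit of those $\Lambda$ for which the type of $O^d/\Lambda$ has columns $n_1,\dots,n_m$. Hence $\NQ_{R^d}(t)=\sum_j[G_j](\LL^dt^2)^j$. By Lemma \ref{lem:paving}, $\bH(R^d)$ is a free abelian group, and
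\begin{equation}\label{eq:betti}
P_{R^d}(t,z)=\frac1{(t;z^2)_d}\sum_j\sum_{C\subseteq G_j}z^{2dj+2\dim C}\,t^{2j},
\end{equation}
where $C$ runs over Schubert cells.

\subsection{A basis}
For $\Lambda\in G_j$ and $\beta\in\Hom_O(\Lambda,O^d/\Lambda)$, put
\[
L(\Lambda,\beta)=\{v+v'y:\ v\in\Lambda,\ v'\in O^d,\ v'\bmod\Lambda=\beta(v)\}.
\]
This has colength $2j$ in $R^d$. It is an $R$-submodule. Indeed, $y(v+v'y)=x^{2m+1}v'+vy$. Here $vy\in L(\Lambda,\beta)$, and $x^{2m+1}v'$ lies in $x^m\Lambda$, on which $\beta$ vanishes. For a Schubert cell $C\subseteq G_j$, let
\[
\gamma_C\in H_{2dj+2\dim C}(\Quot_{2j}(R^d))
\]
be the class of the closure of $\{L(\Lambda,\beta):\Lambda\in C\}$.

\begin{lemma}\label{lem:indep}
With coefficients in any field, the classes $\gamma_C$ are linearly independent over $A$.
\end{lemma}
\begin{proof}
We forget the action of $y$. Under $x:\Xb\to\PP^1$, the sheaf $\cO^d$ pushes forward to $\cE'\oplus\cE''$, its even and odd parts in $T$. Both are vector bundles of rank $d$. The star $\Theta$ maps onto $[0,\infty]$. The quotients of $\cO^d$ of length one at $\infty$ are exactly those of $\cE'$.

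For $B=\{0\}$ or $[0,\infty]$, let $Q^+_n(B)$, $Q'_n(B)$ and $Q''_n(B)$ be the spaces of quotients of $\cE'\oplus\cE''$, $\cE'$ and $\cE''$ supported in $B$. Let $\nu(L)$ be the colength of $L\cap\cE''$ in $\cE''$. In $Q_n^+(B)$, the locus $\{\nu\leq j\}$ is closed. As in \cite{Bi}, the locus $\{\nu=j\}$ is a vector bundle over $Q'_{n-j}(B)\times Q''_j(B)$, with fiber $\Hom(L',\cE''/L'')$ of dimension $dj$ over $(L',L'')$.

By \eqref{eq:star} and \S\ref{sec:rat} for a smooth point, the homology of this base is $A_{n-j}\otimes A_j$ for either choice of $B$. Here $A_j$ is the part of $A$ of length $j$. It lies in even degrees. Consequently, both choices of $B$ give the same filtered space
\[
\bH^+=\bigoplus_nH_*(Q_n^+(B)),\qquad\gr_j\bH^+\cong A\otimes A_j,
\]
where the isomorphism is the Thom isomorphism.

Define $u_r$ on $\bH^+$ by \eqref{eq:cross}, adding a quotient of $\cE'$ at $\infty$. The forgetful map $\bH(R^d)\to\bH^+$ then commutes with $u_r$. Adding such a quotient changes neither $\nu$ nor, for $\cE''/L''$ supported at $0$, the space $\Hom(L',\cE''/L'')$. So $u_r$ preserves the filtration and acts on $\gr_j\bH^+$ as $u_r\otimes1$.

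The modules $L(\Lambda,\beta)$ make up the restriction of the bundle $\{\nu=j\}$ to the diagonal copy of $G_j$. So $\gamma_C$ maps into the $j$-th step of the filtration, and its image in $\gr_j\bH^+$ is the class of $\overline C$ embedded diagonally. As $u_0^j$ is the class of a point, this class is
\[
u_0^j\otimes[\overline C]+\sum_{\dim C'<\dim C}a_{C'}\otimes[\overline{C'}],\qquad a_{C'}\in A_j.
\]
Suppose $\sum f_C\gamma_C=0$ with $f_C\in A$ not all zero. Among the cells with $f_C\neq0$, choose $C\subseteq G_j$ with $j$ maximal, and then with $\dim C$ maximal. The coefficient of $[\overline C]$ in $\gr_j\bH^+$ is $f_Cu_0^j\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The paving is Lemma \ref{lem:paving}. Consider the map to $\bH(R^d)$ from the free $A$-module on the $\gamma_C$. By \eqref{eq:betti}, in each bidegree it is a map between free abelian groups of the same finite rank. By Lemma \ref{lem:indep}, it is injective modulo every prime. Hence it is an isomorphism. Theorem \ref{thm:fe}(c) then gives the groups $\cN_n$.
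\end{proof}

Here $\delta=m$, and taking annihilators gives $G_j\cong G_{md-j}$. This confirms Theorem \ref{thm:fe}(b) for cusps by an argument that does not use it.

\appendix
\section{Hodge-theoretic considerations}\label{app}
\begin{proof}[Proof of Theorem \ref{thm:rat}\textup{(c)}]
Let $X'=\Xb\setminus\{T=-1\}$, an algebraic curve that contains $\Theta$. It is exhausted by the compact sets $\{|T'|\leq c\}$, where $T'=T/(1+T)$. Lemma \ref{lem:slide} for the flow $T'\mapsto e^{-s}T'$ shows that the algebraic inclusion $\Quot_n(E)\subseteq Q_n(X')$ is an isomorphism on ordinary homology.

On $H_*(Q_n(X'),\Q)$, the operator $u_{j,r}$ is the composite of the transfer along a projective bundle, a cap product with a Chern class, and an algebraic pushforward. So it is a morphism of mixed Hodge structures up to a Tate twist by $r$. The functor $\gr_F\gr^W$ is exact, so $\gr_F\gr^W\bH(E)_\C$ is still finitely generated over $A\otimes\C$. The Hilbert--Serre theorem gives the claim.
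\end{proof}

Write $e(\cdot)=\sum h^{r,s}\,\mathsf x^r\mathsf y^s$ for the Hodge--Deligne polynomial, so that $e(\LL)=\mathsf{xy}$.

\begin{proposition}\label{prop:hodge}
The spaces $\cN_n^i=\Hom(\cN_{n,i}(E),\Q)$ carry mixed Hodge structures such that
\[
\sum_{n,i}(-1)^ie(\cN_n^i)\,t^n=e(\NQ_E(t)).
\]
If $E=\omega_R^d$ and $k=d(\delta d-n)$, then $e(\cN_{2\delta d-n}^{i+2k})=(\mathsf{xy})^k\,e(\cN_n^i)$ for every $i$.
\end{proposition}
\begin{proof}
The function $W$ is continuous and has algebraic graph. So it becomes regular, as do the functions in \S\ref{sec:fe}, once all varieties are replaced by their seminormalizations. This changes neither the topology nor the Hodge structures.

Stratify $Q_n(X)$ by the pieces $\Quot_a(E)\times Q_{n-a}(X\setminus p)$. Scaling $T$ on the second factor trivializes $W$ over $\C^\times$. Hence $\mathcal C=RW_!\Q$ is locally constant on $\C^\times$. The compactly supported cohomology of $\mathcal C$ on the closed upper half-plane is then that of the fiber of the map $\mathcal C_0\to\mathcal C_1$. Up to the usual shift, this fiber is the complex of vanishing cycles of $\mathcal C$ at $0$. By Lemma \ref{lem:W} and Saito's theory \cite{Sa}, we obtain mixed Hodge structures on the $\cN_n^i$.

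The same stratification shows that the alternating sum equals $e(Q_E(t))\,G(t)$, where $G(t)$ depends only on $b$ and $d$. To find $G$, repeat the computation for $b$ disjoint affine lines. There, translation makes $\mathcal C$ constant for $n>0$, so the sum is $1$, while the origins contribute $1/(t;\mathsf{xy})_d^b$. Thus $G(t)=(t;\mathsf{xy})_d^b$, which proves the first formula.

For the second, consider the situation of Lemma \ref{lem:red}(b) with $\Phi$ regular. Over $Z\setminus Z_0$, the space $Y$ is an affine bundle over $(Z\setminus Z_0)\times\mathbb A^1$, with $\Phi$ the second projection. Its contribution to $R\Phi_!\Q$ is constant and has no vanishing cycles. So the vanishing cycles of $R\Phi_!\Q$ and $R\Phi_{0!}\Q(-a)[-2a]$ agree as mixed Hodge structures. The proof of Theorem \ref{thm:fe}(b) is a chain of such steps from $(Q_n(X),W)$ to $(Q_{n'}(X),-W)$. Finally, rescaling the coordinate on $\mathbb A^1$ by $-1$ does not change the Hodge numbers of vanishing cycles.
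\end{proof}

\end{document}
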